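\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Local limit theorems for Lamperti chains]{Return times and local limit theorems for Lamperti chains with general jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniformly irreducible Markov chains on the nonnegative integers whose jump from $x$ has mean $-\delta\sigma^2/2x+o(1/x)$ and second moment $\sigma^2+o(1)$. For every real $\delta$ we find the exact asymptotics of the probability of first returning to 0 at time $n$. After averaging over a fixed window to remove periodicity, it is regularly varying with index $-1-|1+\delta|/2$. Alexander proved this for steps $\pm1$ and $\delta>-1$. We need no reversibility and no rate in the error terms, and the exponents in our moment condition are sharp. We also prove uniform local limit theorems for hitting times and transition probabilities, confirming an estimate proposed by Lo, Menshikov and Wade.
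\end{abstract}
\maketitle

\section{Introduction}
Let $\{X_n\}$ be a Markov chain on $\ZZ_+=\{0,1,2,\dots\}$, and write $\xi=X_1-X_0$ and $m_k(x)=E_x(\xi^k)$. Our subject is the class of \emph{Lamperti chains}, those for which
\begin{equation}\label{lamperti}
 2xm_1(x)\to-\delta\sigma^2,\qquad m_2(x)\to\sigma^2\in(0,\infty)\qquad\text{as }x\to\infty .
\end{equation}
On large scales such a chain resembles a Bessel process of dimension $1-\delta$. The Lamperti chains with steps $\pm1$ are the Bessel-like walks of Alexander \cite{Al11}.

Let $\tau_0$ be the return time to 0. For Bessel-like walks with $\delta>-1$, Alexander showed that $P_0(\tau_0=n)\sim n^{-(3+\delta)/2}\varphi(n)$ along even $n$, with an explicit slowly varying $\varphi$. He deduced local limit theorems for $P_x(\tau_0=n)$, $P_x(X_n=0)$ and $P_0(X_n=x)$. For recurrent walks with $\delta=-1$ he obtained the tail of $\tau_0$ but not its point probabilities, and he did not treat transient walks.

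For general jumps, the known results mostly concern integrated quantities. Lamperti \cite{La62} found the limit law of $X_n/\sqrt n$ for $\delta<1$. Moments of $\tau_0$ were studied in \cite{AIM96}, and its tail was bounded up to logarithmic factors in \cite{HMW13}. Bertoin and Kortchemski \cite{BK16} found the inverse gamma limit for hitting times from a high starting point. Denisov, Korshunov and Wachtel \cite{DKW25} obtained exact tail asymptotics for return times and invariant measures of recurrent chains, when $2m_1/m_2$ is within an integrable error of a regular function. Lo, Menshikov and Wade \cite{LMW24} studied the moments of $\tau_0$ on $\{\tau_0<\infty\}$ for transient chains with bounded jumps. They proposed, in their equation (3.3), the local estimate
\begin{equation}\label{LMW}
 P(X_n=0)=n^{-(1-\delta)/2+o(1)},
\end{equation}
and remarked that the local theorems known to them all required nearest-neighbor steps. In a related direction, Dolgopyat and Goldsheid \cite{DG} proved local limit theorems for recurrent diffusive walks on a strip, in which the invariant measure appears as a factor, as it does below.

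Our goals are to determine, for general jumps and all real $\delta$,
\begin{itemize}
\item[(i)] the asymptotics of $P_0(\tau_0=n)$, and the moment condition they require;
\item[(ii)] the asymptotics of hitting and transition probabilities, uniformly over heights $O(\sqrt n)$.
\end{itemize}
The argument of \cite{Al11} uses reversibility, an explicit scale function, and the fact that paths cannot cross without meeting. None of these is available here. We use a coupling to show that solutions of the backward equation are asymptotically equicontinuous. This gives a Tauberian theorem which turns asymptotics of Laplace transforms into local asymptotics. We then identify the transforms through Bessel's equation. The general scheme of upgrading weak convergence by equicontinuity is familiar for reversible walks; see \cite{CH08}. Our Lyapunov functions are of Lamperti's type, and Doob transforms are central in \cite{DKW25} and \cite{LMW24} as well.

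\section{Main Results}
Write $p_n(x,y)=P_x(X_n=y)$. Throughout we assume \eqref{lamperti} and two further conditions. The first is uniform irreducibility, as in \cite{LMW24}: there are $N$ and $\ep>0$ with
\begin{equation}\label{irred}
 \max_{1\le n\le N}p_n(x,y)\ge\ep\quad\text{whenever }|x-y|=1.
\end{equation}
The second is that for some $\alpha_+,\alpha_-\ge2$ with $\alpha_+>1+\delta$ and $\alpha_->1-\delta$,
\begin{equation}\label{moments}
 (\xi^+)^{\alpha_+}+(\xi^-)^{\alpha_-}\ \text{ is uniformly integrable under }\{P_x:x\ge0\}.
\end{equation}
For $|\delta|<1$ this asks only that $\xi^2$ be uniformly integrable. The law of the jump need not converge as $x\to\infty$.

The set $\{n\ge1:\inf_xp_n(x,x)>0\}$ is closed under addition and contains $(2N)!$. Let $d$ be its greatest common divisor, and for any sequence put
\[
 \bar a_n=(a_n+\dots+a_{n+d-1})/d.
\]
For example, $d=2$ for steps $\pm1$, and $d=1$ if $\inf_xp_1(x,x)>0$. When $d$ equals the period of the chain, each average in our theorems has only one nonzero term, so the theorems give pointwise asymptotics.

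Let $\tau_0=\min\{n\ge1:X_n=0\}$ and $T_R=\min\{n\ge0:X_n>R\}$, and put
\begin{gather*}
 f_n(x)=P_x(\tau_0=n),\qquad \ell(R)=P_0(T_R<\tau_0),\\
 \kappa=\frac{1+\delta}2,\qquad \nu=|\kappa|,\qquad \gamma=\max(1+\delta,0),\qquad D=1-\delta.
\end{gather*}
The following objects take the place of the scale function and speed measure.

\begin{proposition}\label{scale}
(i) The function $\ell$ is regularly varying with index $-\gamma$. The limit $h(x)=\lim_{R\to\infty}P_x(T_R<\tau_0)/\ell(R)$ exists, and
\[
 h(x)=E_x(h(X_1);X_1\ne0),\qquad h(x)\sim1/\ell(x)\ \text{ as }x\to\infty.
\]

(ii) There is a unique invariant measure $\pi$ with $\pi(0)=1$. If $\delta<1$, then $V(R)=\sum_{x\le R}\pi(x)$ is regularly varying with index $D$.
\end{proposition}

In the next three theorems $n\to\infty$ and $R=\sigma\sqrt n$, and $A<\infty$ is arbitrary.

\begin{theorem}\label{main}
For every real $\delta$, the sequence $\bar f_n(0)$ is regularly varying with index $-1-\nu$, and
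\begin{equation}\label{mainformula}
 \bar f_n(0)\sim
 \begin{cases}
 \dfrac{\ell(R)}{2^{\nu}\Gamma(\nu)\,n}&\text{if }\delta>-1,\\[12pt]
 \dfrac{\ell(R)^2}{2^{1+\nu}\Gamma(2+\nu)\,V(R)}&\text{if }\delta\le-1.
 \end{cases}
\end{equation}
\end{theorem}

For a Bessel-like walk with up and down probabilities $p_x,q_x$, put $\lambda_x=\prod_{k=1}^xq_k/p_k$ and $M_x=\sum_{k<x}\lambda_k$. Then $\ell(x)=1/M_{x+1}$ and $\pi(x)=1/(p_x\lambda_x)$. By Karamata's theorem, both cases of \eqref{mainformula} become
\[
 P_0(\tau_0=n)\sim\frac{1}{2^\nu\Gamma(1+\nu)}\,\frac{\lambda_k}{kM_k^2},\qquad k=\lfloor\sqrt n\rfloor,\quad n\text{ even}.
\]
For $\delta>-1$ this is the formula of \cite[Theorem 2.1]{Al11}.

The averaging can be necessary even for an aperiodic chain. Take reflecting simple random walk, changed so that from 1 it moves to each of $0,1,2$ with probability $1/3$. Then $E_0(z^{\tau_0})=z^2/(2-z+\sqrt{1-z^2})$, and the singularities at $\pm1$ give $f_{2n}(0)/f_{2n+1}(0)\to5/4$.

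\begin{theorem}\label{hit}
For every real $\delta$, uniformly in $x\le AR$ with $h(x)>0$,
\[
 \bar f_n(x)\sim h(x)\,e^{-x^2/2R^2}\,\bar f_n(0).
\]
\end{theorem}

The set $\{h=0\}$ is finite and the chain can leave it only by moving to 0. Hence $f_n(x)$ decays exponentially for $x$ in this set.

For $\delta<1$, the Bessel process of dimension $D$, reflecting at 0 if $D<2$, has transition density
\[
 B_t(z,z')=\frac{(zz')^\kappa}{t}\,e^{-(z^2+z'^2)/2t}\,I_{-\kappa}(zz'/t)
\]
with respect to the measure $z^{-\delta}dz$. It extends to a positive continuous function of $(z,z')\in[0,\infty)^2$.

\begin{theorem}\label{llt}
(i) If $\delta<1$, then uniformly in $x,y\le AR$,
\[
 \bar p_n(x,y)\sim\frac{\pi(y)}{D\,V(R)}\,B_1\Big(\frac xR,\frac yR\Big).
\]

(ii) If $\delta\ge1$, then with $\mu_0(n)=E_0(\tau_0\wedge n)$, uniformly in $x\le AR$,
\[
 \bar p_n(x,0)\sim\frac{\bar p_n(0,x)}{\pi(x)}\sim\frac1{\mu_0(n)}\int_{x^2/2R^2}^\infty\frac{u^{\kappa-1}e^{-u}}{\Gamma(\kappa)}\,du .
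\]
\end{theorem}

Part (i) is a local form of Lamperti's limit theorem on the whole range $\delta<1$. It also proves \eqref{LMW} for $\delta<1$, along multiples $n$ of the period, since $c\,\bar p_{n-k}(0,0)\le p_n(0,0)\le d\,\bar p_n(0,0)$ for a fixed large $k$. In part (ii) we treat only paths with one endpoint at 0, as in \cite{Al11}.

Under a rate assumption of the kind used in \cite{DKW25}, the slowly varying factor can be read off from $m_1$ and $m_2$.

\begin{theorem}\label{explicit}
Suppose in addition that $\alpha_\pm>2$ and that $2m_1(x)/m_2(x)=-r(x)+O(x^{-1-\ep_1})$, where $\ep_1>0$, $r\in C^1[0,\infty)$ and $r'(x)=O(x^{-2})$. Put $\Lambda(x)=\exp\int_0^xr$ and $M(x)=\int_0^x\Lambda$. Then for some $c\in(0,\infty)$,
\[
 \bar f_n(0)\sim c\,\frac{\Lambda(\sqrt n)}{\sqrt n\,M(\sqrt n)^2}.
\]
\end{theorem}

For $r(x)=\delta/(1+x)$ this is asymptotic to a constant times $n^{-1-\nu}$ if $\delta\ne-1$, and to a constant times $1/(n\log^2n)$ if $\delta=-1$.

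Finally, the strict inequalities $\alpha_\pm>1\pm\delta$ cannot be relaxed.

\begin{proposition}\label{sharp}
Let $|\delta|\ge1$. There is a chain of period $d=2$ satisfying \eqref{lamperti} and \eqref{irred}, with $|\xi|^{1+|\delta|}$ uniformly integrable, for which $\bar f_n(0)$ is not regularly varying. It has $\xi\ge-1$ if $\delta\ge1$, and $\xi\le1$ if $\delta\le-1$.
\end{proposition}

In the proofs, $c$ and $C$ are positive constants which may change from line to line, and integer parts are omitted. We use Potter's bounds and Karamata's theorems \cite{BGT} freely. The \emph{drift} of a function $F$ at $x$ is $E_xF(X_1)-F(x)$. We write $\zeta_y=\min\{n\ge0:X_n=y\}$. Given $\lambda\ge0$ and $R$, we always put
\[
 s=\lambda\sigma^2/R^2,\qquad\beta=\sqrt{2\lambda}.
\]
Note that \eqref{moments} gives $\sup_xP_x(\pm\xi>t)=o(t^{-\alpha_\pm})$.

\section{Coupling}
Let $\mL F(z)=\frac12F''(z)-\frac{\delta}{2z}F'(z)$. A \emph{test function} is a smooth even function on $\mathbb R$ with compact support. We begin with three standard estimates.

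\begin{lemma}\label{basic}
(i) For a test function $F$ and $R\ge1$, the drift of $F(\cdot/R)$ at $x$ is $\sigma^2R^{-2}(\mL F(x/R)+e(x,R))$, where $e$ is bounded and tends to 0 as $x\wedge R\to\infty$.

(ii) For all $x,n$ and $t\ge1$, we have $P_x(\max_{k\le n}|X_k-x|>t)\le Cn/t^2$.

(iii) Fix $0<a<a'$ and let $T$ be the exit time from $[aR,a'R]$. As $R\to\infty$, uniformly over $x$ in this interval, $E_xT=O(R^2)$ and the last step is $o(R)$ in probability. If $F$ is a test function with $\mL F=\lambda F$ on $[a,a']$, then $E_x(e^{-sT}F(X_T/R))=F(x/R)+o(1)$. In particular
\begin{equation}\label{ruin}
 P_x(X_T>a'R)=\int_a^{x/R}t^\delta dt\Big/\int_a^{a'}t^\delta dt+o(1).
\end{equation}
\end{lemma}
\begin{proof}
(i) The remainder in the second order Taylor expansion is at most $CR^{-2}\xi^2\min(1,|\xi|/R)$, and $F'(z)/z$ is bounded. Now use \eqref{lamperti} and \eqref{moments}.

(ii) If $x\ge t/4$, the drift of $(\cdot-x)^2$ at any $y$ within $t/8$ of $x$ is $m_2(y)+2(y-x)m_1(y)\le C$. Stop the chain when it leaves that range. If $x<t/4$, apply (i) with $R=t$ and $0\le F\le1$, where $F=1$ on $[0,1/4]$ and $F=0$ on $[1,\infty)$.

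(iii) A test function with $\mL F=1$ on $[a,a']$ gives $E_xT=O(R^2)$. The last step exceeds $\eta R$ with probability at most $E_xT\cdot\sup_yP_y(|\xi|>\eta R)\to0$. The rest follows from (i) and optional stopping.
\end{proof}

The next lemma brings two nearby paths to the same site, at times that differ by a bounded amount.

\begin{lemma}\label{meet}
Let $X'$ be an independent copy of the chain, or a constant sequence. Suppose $R\to\infty$, $X_0,X_0'\ge R$ and $|X_0-X_0'|=o(R)$. There are random times $S'\le S\le S'+C$ such that $X_S=X'_{S'}$ when they are finite, and $S/R^2\to0$ in probability. Given the path $X'$, the time $S$ is a stopping time for $X$. Given the path $X$, the time $S'$ is a stopping time for $X'$.
\end{lemma}
\begin{proof}
The increments of $Z=X-X'$ have uniformly integrable squares. While both paths are above $R/2$, these increments have conditional mean $O(1/R)$ and conditional second moment at least $\sigma^2/2$. For all real $u$,
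\[
 |1+u|^{1/2}\le1+u/2-u^2/8+Cu^2\min(1,|u|).
\]
Hence there are an integer $L$ and $c_0\in(0,1)$ such that, when both paths are above $R/2$ and $L<|Z|\le c_0R$, one step decreases $|Z|^{1/2}$ in mean by at least $c_0R^{-3/2}$.

Divide time into stages. A stage starting at time $t$ lasts one step if $|Z_t|>L$. Otherwise it is a \emph{trial}, which lasts $LN$ steps and succeeds if $X$ visits the site $X'_t$ during $[t,t+LN]$. At the first success, let $S'=t$ and let $S$ be the time of the first such visit. The stopping time properties follow from this construction.

By \eqref{irred}, a trial succeeds with conditional probability at least $\ep^L$. Put $\Phi=C_0+|Z|^{1/2}$ before the first success and $\Phi=0$ after it. The mean of $\Phi$ at the end of a trial is at most $(1-\ep^L)C_0+C$, which is at most $C_0-1$ for large $C_0$. So each stage before success decreases $\Phi$ in mean by at least $c_0R^{-3/2}$, until a stage starts with $|Z|>c_0R$ or with a path at or below $R/2$. The expected number of such stages is at most $CR^{3/2}(C_0+|Z_0|^{1/2})=o(R^2)$. With Lemma \ref{basic}(ii) this gives $\limsup P(S>\eta R^2)\le C\eta$ for every $\eta>0$. The left side is nonincreasing in $\eta$, so it is 0.
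\end{proof}

Taking $X'\equiv y$ and using Lemma \ref{basic}(ii), we see that if $y\to\infty$ and $x/y\to1$, then
\begin{equation}\label{point}
 \zeta_y/y^2\to0\quad\text{and}\quad\max_{k\le\zeta_y}|X_k/y-1|\to0\quad\text{in $P_x$-probability}.
\end{equation}

\begin{lemma}\label{ode}
Let $\lambda\ge0$, let $I\subset(0,\infty)$ be an open interval, and let $u_R\ge0$ be functions on $\ZZ_+$. Suppose that for each compact $J\subset I$ and $\eta>0$, for large $R$ and uniformly in $x\in RJ$,
\[
 u_R(x)=e^{-s}E_xu_R(X_1)=O(1),\qquad E_x(u_R(X_1);|\xi|>\eta R)=o(R^{-2}).
\]
Then every sequence $R\to\infty$ has a subsequence along which $u_R(zR)$ converges, locally uniformly in $z\in I$, to a solution of $\mL u=\lambda u$.
\end{lemma}
\begin{proof}
By optional stopping and \eqref{point}, $u_R(x)\ge(1-o(1))u_R(y)$ whenever $x/R$ and $y/R$ tend to the same point of $I$. The Arzel\`a--Ascoli argument gives a continuous subsequential limit $u$. For $[a,a']\subset I$, take a test function $F$ with $\mL F=\lambda F$ on $[a,a']$ and $F=u$ at $a$ and $a'$. By the hypothesis on large steps and Lemma \ref{basic}(iii),
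\[
 u_R(x)=E_x(e^{-sT}u_R(X_T))=E_x(e^{-sT}F(X_T/R))+o(1)=F(x/R)+o(1).
\]
Thus $u=F$ on $[a,a']$.
\end{proof}

We will apply the coupling both to $P$ and to a Doob transform of it. Call a Markov chain $\bP$ on a cofinite subset of $\ZZ_+$ \emph{admissible} if:
\begin{itemize}
\item[(a)] when $x\to\infty$ and $k=o(x^2)$, the total variation distance between the laws of $(X_0,\dots,X_k)$ under $\bP_x$ and $P_x$ tends to 0;
\item[(b)] uniformly in $x\le R$, as $R\to\infty$, $\bE_xT_R=O(R^2)$ and $X_{T_R}/R\to1$ in $\bP_x$-probability.
\end{itemize}

\begin{proposition}\label{regular}
Let $\bP$ be admissible and $v_n(x)=\bE_xF(X_n)$. If $n\to\infty$, $n'/n\to1$ and $|x-x'|=o(\sqrt n)$, then $\bar v_n(x)-\bar v_{n'}(x')\to0$, uniformly over $0\le F\le1$.
\end{proposition}
\begin{proof}
Let $S$ be a stopping time, possibly using independent randomness. If $S\le n$ then $v_n(x)=\bE_xv_{n-S}(X_S)$. If $n,x\to\infty$ and $S=o(n\wedge x^2)$ in $P_x$-probability, then truncating $S$ and using (a) gives
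\begin{equation}\label{transfer}
 v_n(x)=E_xv_{n-S}(X_S)+o(1),
\end{equation}
with undefined values read as 0. The same holds for $\bar v$.

\emph{Step 1: $v_{n+d}(x)-v_n(x)\to0$ as $n,x\to\infty$.} We extract a Bernoulli part, in the manner of \cite{Mc}. Choose $m$ and $\ep_0>0$ with $p_m(y,y)\wedge p_{m+d}(y,y)\ge2\ep_0$ for all $y$. A \emph{block} from $y$ runs for $m$ steps. If the chain is then at $y$, the block ends with probability $\ep_0/p_m(y,y)$. If it has not ended, it runs for $d$ more steps.

The joint law of the duration and endpoint of a block gives mass at least $\ep_0$ to each of $(m,y)$ and $(m+d,y)$. It can therefore be sampled so that, with probability $2\ep_0$, the endpoint is $y$ and a fair coin chooses the duration. Let $S$ be the end of the $k$th block. Given everything except the fair coins, $X_S$ is determined and $S$ is a constant plus $d$ times a Binomial$(J,1/2)$ variable, where $J$ is Binomial$(k,2\ep_0)$. So the laws of $(S,X_S)$ and $(S-d,X_S)$ are within $Ck^{-1/2}$ in total variation. Apply \eqref{transfer} at times $n$ and $n+d$, and then let $k\to\infty$.

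\emph{Step 2: the case $x\ge c\sqrt n$.} Say $n'\ge n$. By Lemma \ref{basic}(ii) and \eqref{transfer} with $S=n'-n$, we may assume $n'=n$. Lemma \ref{meet} and \eqref{transfer} give
\[
 \bar v_n(x)-\bar v_n(x')=E\big(\bar v_{n-S}(X_S)-\bar v_{n-S'}(X_S)\big)+o(1).
\]
This tends to 0 by Step 1, because $\bar v_{m+1}-\bar v_m=(v_{m+d}-v_m)/d$.

\emph{Step 3: the case $x=x'$.} Stop at $T=T_{a\sqrt n}$. By (b) and Step 2,
\[
 |\bar v_n(x)-\bar v_{n'}(x)|\le\bP_x(T>n/2)+o(1)\le Ca^2+o(1).
\]
Let $a\to0$.

\emph{Step 4.} Passing to subsequences, we are left with $n=n'$ and $x,x'=o(\sqrt n)$. Choose $y\ge x\vee x'$ with $y\to\infty$ and $y=o(\sqrt n)$. By (b) and Step 3, $\bar v_n(x)=\bE_x\bar v_n(X_{T_y})+o(1)$. By (b) and Step 2, applied at time $y^2$ to the function $v_{n-y^2}$, this equals $\bar v_n(y)+o(1)$. The same holds for $x'$.
\end{proof}

Here is the Tauberian theorem.

\begin{proposition}\label{tauber}
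Let $\bP$ be admissible and $R=\sigma\sqrt n$. Let $F\ge0$ depend on $n$, and put
\[
 v_m(x)=\bE_xF(X_m),\qquad\hat v_\lambda(x)=\frac1n\sum_{m\ge0}e^{-\lambda m/n}v_m(x).
\]
Suppose that for some fixed $\omega\ge0$,
\begin{equation}\label{apriori}
 \hat v_1(x)\le C\Big(1+\frac R{1+x}\Big)^\omega\quad\text{for all }x.
\end{equation}

(i) Then $v_m(x)\le C(1+n/m)^{1+\omega/2}$ for all $x$ and $m\ge1$.

(ii) Suppose also that $\hat v_\lambda(zR)\to\int_0^\infty e^{-\lambda t}U(t,z)\,dt<\infty$ for all $\lambda,z>0$, where $U\ge0$ is continuous on $(0,\infty)\times[0,\infty)$. Then $\bar v_n(x)\to U(1,z)$ whenever $x/R\to z\in[0,\infty)$.
\end{proposition}
\begin{proof}
(i) The numbers $Q_m=\sup_xv_m(x)$ are nonincreasing, and $Q_0\le Cn^{1+\omega/2}$. Let $\theta=2^{-2-\omega/2}$ and apply Proposition \ref{regular} to the function $v_m/Q_m$. There are $\eta>0$ and $m_0$ such that, for $m\ge m_0$, all $x$ and $2m\le j\le(2+\eta)m$,
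\[
 v_{2m}(x)\le d\,\bar v_{2m}(x)\le\theta Q_m+d\,\bar v_j(x\vee\eta\sqrt m).
\]
Averaging over $j$ and using \eqref{apriori}, we get
\[
 Q_{2m}\le\theta Q_m+C(n/m)^{1+\omega/2}\qquad(m_0\le m\le n).
\]
Thus $a_m=(m/n)^{1+\omega/2}Q_m$ satisfies $a_{2m}\le a_m/2+C$, and it is bounded for $m\le2m_0$. Iteration and monotonicity give (i).

(ii) Fix $\eta>0$. By the continuity theorem for Laplace transforms,
\[
 \frac1{\eta n}\sum_{n\le m\le(1+\eta)n}v_m((z+\eta)R)\to\frac1\eta\int_1^{1+\eta}U(t,z+\eta)\,dt .
\]
By (i) we may replace $v_m$ by $\bar v_m$ here. Apply Proposition \ref{regular} to $v_{n/2}$, which is bounded by (i). It shows that each term is close to $\bar v_n(x)$ when $\eta$ is small and $n$ is large. Let $\eta\to0$.
\end{proof}

\section{Proof of Proposition \ref{scale}}
For the rest of the paper, fix $b$ with
\[
 b=0\ \text{ if }\delta>-1,\qquad2\nu<b<\min(\alpha_--2,D)\ \text{ if }\delta\le-1.
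\]

\begin{lemma}\label{passage}
(i) $E_x(T_R\wedge\tau_0)\le CR^2$ for all $x$ and $R\ge1$. If $\delta<1$, then $P$ is admissible.

(ii) If $\delta>-1$, the chain is recurrent and the laws of $\tau_0/(1+x)^2$ under $P_x$ are tight. If $|\delta|<1$, so are the laws of $\zeta_y/(1+x+y)^2$, over all $x,y$.

(iii) If $\delta\le-1$, then $P_x(\zeta_y\le Cx^2)\ge c((1+y)/x)^b$ for $x\ge1$ and $y\le x$.
\end{lemma}
\begin{proof}
Suppose $\delta<1$. The drift of $x^2$ is bounded and tends to $D\sigma^2>0$. So for large $L$, the function $F(x)=(x\vee L)^2$ has nonnegative drift everywhere, and drift at least $c$ above $L$. By irreducibility, for some $k$ the function $F^*(x)=\sum_{j<k}E_xF(X_j)$ has drift at least $c$ everywhere. Also $F^*(x)\le C(1+x^2)$. Optional stopping gives, for $x\le R$,
\[
 cE_x(T_R\wedge n)\le CR^2+CE_x(T_R\wedge n)\sup_yE_y(\xi^2;\xi>R).
\]
The supremum tends to 0, so $E_xT_R\le CR^2$. The overshoot is then $o(R)$ in probability, as in Lemma \ref{basic}(iii). Hence $P$ is admissible.

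Suppose $\delta>-1$, and take $0<a<\min(1,1+\delta)$. The drift of $x^a$ is $\frac12\sigma^2a(a-1-\delta+o(1))x^{a-2}$, which is at most $-cx^{a-2}$ above some $L$. Let $\zeta$ be the entrance time of $[0,L]$. Then
\[
 P_x(T_R<\zeta)\le(x/R)^a,\qquad E_x(T_R\wedge\zeta)\le Cx^aR^{2-a}.
\]
So $P_x(\zeta>R^2)\le C(x/R)^a$, which gives recurrence and the tightness of $\tau_0/(1+x)^2$. From $[0,L]$ the chain reaches 0 in bounded time with probability at least $c$. Therefore $\inf_xP_x(T_R\wedge\tau_0\le CR^2)\ge c$, and iterating this completes (i). For the last claim of (ii), run the chain to 0, then to time $T_y$, and then use \eqref{point}.

For (iii), fix an integer $L$ so large that $\int_1^2t^\delta dt/\int_{1/L}^2t^\delta dt>2L^{-b}$. By Lemma \ref{basic}(iii) and \eqref{point}, there is $x_0$ such that $P_x(\zeta_y\le Cx^2)\ge L^{-b}$ whenever $x\ge x_0$ and $x/L\le y\le x$. For general $y$, descend through the sites $y\vee\lceil x/L^j\rceil$ until reaching $y$ or a site below $x_0$. In the latter case, finish by irreducibility. There are at most $\log_L(x/(1+y))+C$ descents, and their total time is $O(x^2)$.
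\end{proof}

We now prove part (i) of the proposition. First,
\begin{equation}\label{up}
 P_x(T_R<\tau_0)\to z^\gamma\quad\text{if }x/R\to z\in(0,1].
\end{equation}
The lower bound follows from \eqref{ruin} on $[aR,R]$ as $a\to0$. The upper bound is trivial if $\delta\le-1$. If $\delta>-1$ it follows in the same way, because for $y\le aR$,
\[
 P_y(T_R<\tau_0)\le P_y(\tau_0>aR^2)+P_y(T_R\le aR^2),
\]
and this is small with $a$ by Lemmas \ref{passage}(ii) and \ref{basic}(ii).

By \eqref{up}, $\liminf\ell(2R)/\ell(R)\ge2^{-\gamma}>2^{-\alpha_+}$. Let $\rho(x)=P_0(\zeta_x<\tau_0)>0$. Then $P_x(T_R<\tau_0)\le\ell(R)/\rho(x)$ for all $x,R$. Splitting the path at the times $T_{2^j}$ and using Lemma \ref{passage}(i), we get
\begin{equation}\label{time}
 E_x(T_R\wedge\tau_0)\le\frac C{\rho(x)}\sum_{1\le 2^j\le R}4^j\ell(2^j)\le\frac{CR^{\alpha_+}\ell(R)}{\rho(x)}.
\end{equation}
Summing over the time of the last step and using \eqref{moments} now gives, for each $\eta>0$ and uniformly in $x\le R$,
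\begin{equation}\label{over}
 E_x\big((X_{T_R}/R)^{\alpha_+};\,T_R<\tau_0,\,X_{T_R}>(1+\eta)R\big)=o\big(\ell(R)/\rho(x)\big).
\end{equation}
Thus $X_{T_R}/R\to1$ in probability under $P_0(\cdot\mid T_R<\tau_0)$. By \eqref{up}, $\ell(tR)/\ell(R)\to t^{-\gamma}$ for $t>1$. By \eqref{point} and the bound $\rho(x)\le\ell(x-1)$, we also have $\rho(x)\sim\ell(x)$.

The functions $P_x(T_R<\tau_0)/\ell(R)$ are bounded by $1/\rho(x)$, and $E_x(1/\rho(X_1))<\infty$ since $\gamma<\alpha_+$. So any subsequential limit $h$ satisfies $h(0)=1$, $h\le1/\rho$ and $h(x)=E_x(h(X_1);X_1\ne0)$. By \eqref{point}, $h(y)=(1+o(1))h(R)$ when $y/R\to1$. Optional stopping and \eqref{over} give, for fixed $x$,
\[
 h(x)=E_x(h(X_{T_R});T_R<\tau_0)=h(R)P_x(T_R<\tau_0)+o(1).
\]
Taking $x=0$ shows that $h(R)\ell(R)\to1$. General $x$ then shows that the full limit exists. This proves (i).

On the cofinite set $\{h>0\}$, define the chain $\tP$ by
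\[
 \tilde p_1(x,y)=p_1(x,y)\,1_{\{y\ne0\}}\,h(y)/h(x).
\]
It may start at 0 but never returns there. Note that $\rho h\ge c$ on $\{h>0\}$.

\begin{lemma}\label{doob}
The chain $\tP$ is admissible for every $\delta$.
\end{lemma}
\begin{proof}
Up to time $k$, the density of $\tP_x$ with respect to $P_x$ is $1_{\{\tau_0>k\}}h(X_k)/h(x)$. It tends to 1 in probability when $k=o(x^2)$, which gives (a). By Lemma \ref{passage}(i),
\[
 \tE_xT_{2x+2}\le\max_{y\le2x+2}\frac{h(y)}{h(x)}\,E_x(T_{2x+2}\wedge\tau_0)\le C(1+x)^2.
\]
Restart the chain at each such time. The starting heights at least double, so $\tE_xT_R\le CR^2$. Finally, $h(y)\le C(y/R)^{\alpha_+}/\ell(R)$ for $y\ge R$. So \eqref{over} gives $\tP_x(X_{T_R}>(1+\eta)R)=o(1)/(\rho(x)h(x))$, uniformly in $x\le R$.
\end{proof}

We turn to part (ii). Existence and uniqueness of $\pi$ are classical for recurrent chains. Suppose the chain is transient, so that $\delta\le-1$. Let $G$ be its Green function and $\pi_z=G(z,\cdot)/G(z,0)$. Then $\sum_x\pi_z(x)p_1(x,y)\le\pi_z(y)$, with equality for $y\ne z$. Hence $\sum_x\pi_z(x)p_m(x,0)\le1$ for all $m$. Summing over $m\le CR^2$ and using Lemma \ref{passage}(iii) gives $\pi_z([0,R])\le CR^{2+b}$. For fixed $y$ we have $p_1(x,y)=O(x^{-\alpha_-})$, and $2+b<\alpha_-$. So the series $\sum_x\pi_z(x)p_1(x,y)$ converges uniformly in $z$, and any subsequential limit of $\pi_z$ as $z\to\infty$ is invariant. Uniqueness in the transient case is proved at the end of Section \ref{sec:llt}. Until then, $\pi$ is any invariant measure with $\pi(0)=1$.

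Let $\delta<1$. Then $E_0\tau_0\ge cR^2\ell(R)\to\infty$, so the chain is not positive recurrent and $V(R)\to\infty$. By Lemma \ref{basic}, from any $x\le2R$ the chain has probability at least $c$ of entering $[0,R/2]$ by time $CR^2$ and then staying in $[0,R]$ for $cR^2$ steps. Summing the identity $\sum_x\pi(x)P_x(X_m\le R)=V(R)$ over $m\le CR^2$ therefore gives $V(2R)\le CV(R)$. So the measures with mass $\pi(x)/V(R)$ at $x/R$ have subsequential vague limits on $[0,\infty)$. Let $\mu$ be one of them.

Let $F\ge0$ be a test function supported in $[-a,a]$. The drift of $F(\cdot/R)$ has $\pi$-integral 0. Multiply this identity by $R^2/(\sigma^2V(R))$. By Lemma \ref{basic}(i), the sum over $x\le2aR$ tends to $\int\mL F\,d\mu$. The other terms are nonnegative, and their sum is at most
\begin{equation}\label{far}
 o(1)\,\frac{R^2}{V(R)}\sum_{x>2aR}\pi(x)x^{-\alpha_-}.
\end{equation}
Thus $\int\mL F\,d\mu\le0$. Take $F(z)=\int_{|z|}^\infty t^\delta\varphi(t)\,dt$ with $0\le\varphi\in C_c^\infty(0,\infty)$, so that $\mL F=-\frac12z^\delta\varphi'$. It follows that on $(0,\infty)$ we have $\mu(dz)=k(z)z^{-\delta}dz$ with $k$ nonincreasing. Hence $\mu([0,2])\le2^D\mu([0,1])=2^D$.

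This holds for every limit $\mu$, so $\limsup V(2R)/V(R)\le2^D<2^{\alpha_-}$. Then \eqref{far} tends to 0, and in fact $\int\mL F\,d\mu=0$. So $k$ is constant. Since $\int_0^\infty\mL F(z)z^{-\delta}dz=0$ and $\mL F(0)=DF''(0)/2$, a choice with $F''(0)\ne0$ shows that $\mu(\{0\})=0$. Therefore
\begin{equation}\label{mu}
 \mu(dz)=Dz^{-\delta}dz,
\end{equation}
and $V$ is regularly varying with index $D$.

\section{Proof of Theorem \ref{llt}(i)}\label{sec:llt}
For $\lambda>0$, the equation $\mL u=\lambda u$ has the solutions $z^\kappa I_{\pm\kappa}(\beta z)$ and $z^\kappa K_\nu(\beta z)$. Only multiples of the last are bounded at infinity. For $\delta<1$ the Bessel resolvent is \cite[Appendix 1]{BS}
\begin{align*}
 g_\lambda(z,z')&=\int_0^\infty e^{-\lambda t}B_t(z,z')\,dt\\
 &=2(zz')^\kappa I_{-\kappa}(\beta(z\wedge z'))\,K_\nu(\beta(z\vee z')),
\end{align*}
extended by continuity to $z'=0$. It satisfies $\lambda\int_0^\infty g_\lambda(z,z')z^{-\delta}dz=1$.

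\begin{lemma}\label{shape}
Fix $\lambda>0$. Let $R\to\infty$ and $y/R\to z'\in[0,\infty)$, with $y=0$ if $\delta\ge1$. Put $w(x)=E_xe^{-s\zeta_y}$. Then
\begin{equation}\label{wbound}
 \frac{w(x)}{w(R)}\le\begin{cases}C(R/(1+x))^b&\text{if }x\le R,\\ C(R/x)^{\alpha_-}&\text{if }x\ge R.\end{cases}
\end{equation}
Moreover, $w(zR)/w(R)$ converges locally uniformly in $z>0$. The limit is a multiple of $z^\kappa K_\nu(\beta z)$ if $z'=0$, and of $g_\lambda(z,z')$ if $\delta<1$.
\end{lemma}
\begin{proof}
We have $w(x)\ge E_x(e^{-s\zeta_{x'}})w(x')$ for all $x,x'$. By \eqref{point}, the functions $\log(w(zR)/w(R))$ are therefore asymptotically equicontinuous, and bounded, on compact subsets of $(0,\infty)$. The same inequality, Lemma \ref{passage}(ii),(iii) and $w(y)=1$ give the first bound in \eqref{wbound}, together with
\begin{equation}\label{wlow}
 w(R)\ge cR^{-b}\ge cR^{2-\alpha_-}.
\end{equation}

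Let $W(t)=\sup_{x\ge t}w(x)$. For $t\ge(z'+1)R$ and $x\ge2t$, stop at the entrance time $T$ of $[0,3t/2]$. Lemma \ref{basic}(ii) gives $E_xe^{-sT}\le C(R/t)^2$. The event $X_T<t$ requires a step below $-t/2$, and contributes at most $Cs^{-1}t^{-\alpha_-}$. So by \eqref{wlow},
\[
 W(2t)\le C(R/t)^2\max_{[t,2t]}w+C(R/t)^{\alpha_-}w(R).
\]
One application gives $W(R)\le Cw(R)$. Iterating over those $t$ with $C(R/t)^2\le2^{-\alpha_--1}$ then gives the second bound in \eqref{wbound}.

Lemma \ref{ode} applies to $w/w(R)$ on $(0,z')$ and on $(z',\infty)$. Indeed, large upward steps are controlled by \eqref{wbound}, and large downward steps by $w\le1$ and \eqref{wlow}. So any subsequential limit $u$ is continuous on $(0,\infty)$, has $u(1)=1$, and solves $\mL u=\lambda u$ away from $z'$. It is bounded at infinity, so on $(z',\infty)$ it is a multiple of $z^\kappa K_\nu(\beta z)$.

Suppose $z'>0$. Then $\delta<1$ and $w(R)\ge c$, so $u$ is bounded. Stopping at $T_{aR}$ and using admissibility gives $u(a/2)-u(a)=O(a^2)$ as $a\to0$. The positive solution $\psi(z)=z^\kappa I_{-\kappa}(\beta z)$ equals $c+O(z^2)$ near 0. On $(0,z')$, the derivative $(u/\psi)'$ is a constant times $z^\delta/\psi^2$. Since $1+\delta<2$, that constant must be 0. Continuity at $z'$ now identifies $u$.
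\end{proof}

Let $\delta<1$, $R=\sigma\sqrt n$ and $y/R\to z'$. Put $G_s(x,y)=\sum_me^{-sm}p_m(x,y)$. Then
\[
 G_s(x,y)=w(x)G_s(y,y),\qquad\sum_x\pi(x)G_s(x,y)=\frac{\pi(y)}{1-e^{-s}}.
\]
Since $b<D<\alpha_-$, the bounds \eqref{wbound} allow us to pass to the limit \eqref{mu}:
\[
 \frac1{V(R)}\sum_x\pi(x)\frac{w(x)}{w(R)}\to D\int_0^\infty\frac{g_\lambda(z,z')}{g_\lambda(1,z')}z^{-\delta}dz=\frac D{\lambda g_\lambda(1,z')}.
\]
Therefore, uniformly in $x$,
\begin{equation}\label{green}
 \frac1nG_s(x,y)\sim\frac{\pi(y)}{DV(R)}\,g_\lambda(1,z')\,\frac{w(x)}{w(R)}.
\end{equation}
By this and Lemma \ref{shape}, Proposition \ref{tauber} applies with $\bP=P$, $F=DV(R)1_{\{y\}}/\pi(y)$, $\omega=b$ and $U(t,z)=B_t(z,z')$. This proves Theorem \ref{llt}(i) along all sequences for which $x/R$ and $y/R$ converge, and hence uniformly.

In particular $\bar p_n(0,y)/\bar p_n(0,0)\to\pi(y)$ for fixed $y$, so $\pi$ is unique.

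\section{Proof of Theorems \ref{main} and \ref{hit}}
Let $R=\sigma\sqrt n$ and $w(x)=E_xe^{-s\zeta_0}$. Put
\[
 U(t,z)=t^{-1-\nu}e^{-z^2/2t},\qquad\hat U_\lambda(z)=\int_0^\infty e^{-\lambda t}U(t,z)\,dt=2(\beta/z)^\nu K_\nu(\beta z).
\]
Define $\phi_n$ so that the right side of \eqref{mainformula} equals $\phi_n\ell(R)/n$. We claim that for all $\lambda,z>0$,
\begin{equation}\label{wasym}
 w(zR)\sim\phi_n\,z^\gamma\,\hat U_\lambda(z).
\end{equation}

Suppose $\delta>-1$. By Lemma \ref{shape}, any subsequential limit of $w(zR)$ is a multiple of $z^\kappa K_\kappa(\beta z)$. By Lemma \ref{passage}(ii), this limit tends to 1 as $z\to0$. Hence
\begin{equation}\label{invgamma}
 w(zR)\to\frac2{\Gamma(\kappa)}\Big(\frac{\beta z}2\Big)^\kappa K_\kappa(\beta z),
\end{equation}
which is \eqref{wasym}.

Suppose $\delta\le-1$. Then $\ell$ is slowly varying, and we may take $\alpha_+=2$ in \eqref{time}. With Lemma \ref{basic}(ii) this gives, for each $a>0$ and large $n$,
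\[
 (1-Ca^{-2})\,\ell(aR)\le P_0(\tau_0>n)\le(1+Ca^2)\,\ell(aR).
\]
So $P_0(\tau_0>n)\sim\ell(R)$. By Karamata's theorem, $1/G_s(0,0)=1-E_0e^{-s\tau_0}\sim\ell(R)$. Now $w(x)=G_s(x,0)/G_s(0,0)$ and $B_t(z,0)=U(t,z)/(2^\nu\Gamma(1+\nu))$. Since $D=2(1+\nu)$, \eqref{wasym} follows from \eqref{green}.

Let $\tau^*$ be the first positive time at which the chain is in $\{0\}\cup\{h=0\}$. Given the path up to a finite $\tau^*$, the delay $\tau_0-\tau^*$ has a uniformly exponential tail. For $h(y)>0$ and $j\ge1$, put
\[
 F_j(y)=\frac n{\phi_n\ell(R)}\,\frac{P_y(\tau^*=1,\tau_0=j)}{h(y)},\qquad F=\sum_jF_j .
\]
Then $F_j\le Ce^{-cj}F$. Let $v_m(x)=\tE_xF(X_m)$, which equals $nP_x(\tau^*=m+1)/(\phi_n\ell(R)h(x))$. Uniformly in $x$,
\[
 \hat v_\lambda(x)\sim\frac{E_xe^{-s\tau_0}}{\phi_n\,\ell(R)h(x)}.
\]
By \eqref{wbound}, \eqref{wasym} and Potter's bounds, \eqref{apriori} holds with $\omega=b+\alpha_+$. Since $\ell(R)h(zR)\to z^\gamma$, we also have $\hat v_\lambda(zR)\to\hat U_\lambda(z)$. Lemma \ref{doob} and Proposition \ref{tauber} give $\bar v_n(x)\to e^{-z^2/2}$ whenever $x/R\to z\ge0$.

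It remains to restore the delay. Let $v_m^j(x)=\tE_xF_j(X_m)$, with $v^j_m=0$ for $m<0$. Then
\[
 \frac{n\,\bar f_n(x)}{\phi_n\ell(R)h(x)}=\sum_{j\ge1}\bar v^j_{n-j}(x).
\]
The terms with $j>n/2$ have total $o(1)$, because $\sup F$ grows at most polynomially in $n$. The others are at most $Ce^{-cj}$, by Proposition \ref{tauber}(i). For fixed $j$, Proposition \ref{regular} applied to $v^j_{n/2}$ gives $\bar v^j_{n-j}(x)-\bar v^j_n(x)\to0$. So the sum is $\bar v_n(x)+o(1)$, which tends to $e^{-z^2/2}$. The case $x=0$, with Proposition \ref{scale}, proves Theorem \ref{main}. General $x$ proves Theorem \ref{hit}.

\section{Proof of Theorem \ref{llt}(ii)}
Let $\delta\ge1$. Then $\mu_0$ is slowly varying and
\begin{equation}\label{renewal}
 \bar p_n(0,0)\sim1/\mu_0(n).
\end{equation}
If $E_0\tau_0<\infty$, this is the renewal theorem. Otherwise, by Theorem \ref{main}, $\delta=1$ and the tail of $\tau_0$ is regularly varying with index $-1$. Erickson \cite{Er70} showed that for an integer law of span 1 with such a tail and infinite mean, the renewal sequence is asymptotic to the reciprocal of the truncated mean. Apply this to $\tau_0$ divided by the period.

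For $y\ge1$, consider the two probability distributions
\[
 a_j=f_j(y)\qquad\text{and}\qquad a_j^*=P_0(X_j=y,\,j<\tau_0)/\pi(y).
\]
Their convolutions with $p_m(0,0)$ are $p_n(y,0)$ and $p_n(0,y)/\pi(y)$ respectively.

{\bf Claim.} Both $a_j$ and $a_j^*$ are $O(1/j)$, uniformly for $y=O(\sqrt j)$. As $y\to\infty$, the law of $\sigma^2j/y^2$ under either distribution tends to that of $1/(2Y)$, where $Y$ is a Gamma$(\kappa)$ variable.

Given the Claim, split each convolution at $j=(1-\eta)n$. By \eqref{renewal}, the averaged sum over smaller $j$ is asymptotic to $P(Y\ge y^2/(2\sigma^2(1-\eta)n))/\mu_0(n)$. The remaining terms contribute at most $C\eta/\mu_0(n)$. Letting $\eta\to0$ proves the theorem.

{\it Proof of the Claim.} For $a_j$, use Theorems \ref{main} and \ref{hit} and \eqref{invgamma}. For $a_j^*$ and one of the finitely many $y$ with $h(y)=0$, choose $k$ with $f_k(y)>0$; then $a_j^*\le Cf_{j+k}(0)$.

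Now let $h(y)>0$ and $\tG_s=\sum_je^{-sj}\tilde p_j$. Then $a_j^*=\tilde p_j(0,y)/\tG_0(0,y)$, and $\tG_0(0,y)=\rho(y)h(y)\tG_0(y,y)$. Proposition \ref{tauber}(i), with $F=n1_{\{y\}}/\tG_0(y,y)$ and $\omega=0$, gives $a_n^*\le C/n$.

For the limit law take $R=y$, and let $u_\lambda(x)=E_x(e^{-s\zeta_y};\zeta_y<\zeta_0)$ for $\lambda\ge0$. By Lemma \ref{ode}, limits of $u_\lambda(zy)$ are bounded solutions of $\mL u=\lambda u$ away from 1. They tend to 1 at $z=1$ by \eqref{point}, and to 0 at $z=0$ by \eqref{up}. So $u_\lambda(zy)\to\psi_\lambda(z)$, where $\psi_0(z)=z^{2\kappa}\wedge1$ and
\[
 \psi_\lambda(z)=\frac{z^\kappa I_\kappa(\beta(z\wedge1))K_\kappa(\beta(z\vee1))}{I_\kappa(\beta)K_\kappa(\beta)}\qquad(\lambda>0).
\]
For $x\ge1$ and $\lambda>0$ we have $\tE_xe^{-s\zeta_y}=u_\lambda(x)h(y)/h(x)$. Stopping at $T_{ay}$ and using Lemma \ref{doob}, we get
\begin{equation}\label{climb}
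 \tE_0e^{-s\zeta_y}\to\lim_{a\to0}a^{-2\kappa}\psi_\lambda(a)=\frac{(\beta/2)^\kappa}{\Gamma(1+\kappa)I_\kappa(\beta)}.
\end{equation}

Let $T$ be the exit time from $[(1-\eta)y,(1+\eta)y]$, and put $\Theta_s=E_y\sum_{j<T}e^{-sj}1_{\{X_j=y\}}$. Then
\[
 \tG_s(y,y)=\frac{\Theta_s}{1-E_y(e^{-sT}u_\lambda(X_T))}.
\]
A test function equal to $(z-1)^2$ near 1 shows that $\limsup E_yT/y^2=O(\eta^2)$. The Markov property gives $0\le\Theta_0-\Theta_s\le s\Theta_0E_yT$. By \eqref{ruin}, the denominator is
\[
 \tfrac12\eta\,\big(\psi_\lambda'(1-)-\psi_\lambda'(1+)\big)+O(\eta^2)+o(1).
\]
The difference of derivatives is $2\kappa$ for $\lambda=0$. By the Wronskian identity it is $1/(I_\kappa(\beta)K_\kappa(\beta))$ for $\lambda>0$. Letting $\eta\to0$ gives $\tG_s(y,y)/\tG_0(y,y)\to2\kappa I_\kappa(\beta)K_\kappa(\beta)$. With \eqref{climb} and $\rho(y)h(y)\to1$, this yields
\[
 \sum_je^{-sj}a_j^*\to\frac2{\Gamma(\kappa)}(\beta/2)^\kappa K_\kappa(\beta)=Ee^{-\lambda/2Y},
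\]
which proves the Claim.

\section{Proof of Theorem \ref{explicit} and Proposition \ref{sharp}}
We first prove Theorem \ref{explicit}, using perturbed scale functions as in \cite{DKW25}. Since $xr(x)\to\delta$, the function $\Lambda$ is regularly varying with index $\delta$. By Theorem \ref{main} and Karamata's theorem, it suffices to show that $\ell(R)M(R)$ and, for $\delta\le-1$, $V(R)\Lambda(R)/R$ have limits in $(0,\infty)$.

Suppose $|g^{(i)}(t)|\le C(1+t)^{-i}$ for $i=0,1,2$, and let $H(x)=\int_0^x\Lambda g$. There is $\ep_2>0$, not depending on $g$, such that
\begin{equation}\label{fine}
 E_xH(X_1)-H(x)=\Lambda(x)\big(\tfrac12m_2(x)g'(x)+O(x^{-1-\ep_2})\big).
\end{equation}
Indeed, $m_1H'+\frac12m_2H''$ has this form. Steps with $|\xi|\le x/2$ leave a Taylor remainder $O(\Lambda(x)x^{-2}|\xi|^3)$. The increment of $H$ is $O(x\Lambda(x)(\xi/x)^{\alpha_+})$ for $\xi>x/2$, and $O(x^{1+b}\Lambda(x))$ for $\xi<-x/2$. Now use $\alpha_+>2$ and $\alpha_->2+b$.

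Taking $g(t)=1\pm(2+t)^{-\ep_2/2}$ gives increasing functions $M_\pm$. Above some $L$, the drift of $M_+$ is negative and that of $M_-$ is positive. If $M(\infty)<\infty$, then $M_-$ is bounded, so the chain is transient and $\ell(R)$ has a positive limit.

If $M(\infty)=\infty$, then $M_\pm\sim M$. The function $M_+$ shows that the chain is recurrent, so $h(x)\to\infty$. Stop the chain when it leaves $(L,R]$. For fixed $x>L$, using \eqref{over} in the second line,
\begin{align*}
 M_+(x)&\ge(h(x)-C+o(1))\,\ell(R)M(R),\\
 M_-(x)&\le C+(h(x)+o(1))\,\ell(R)M(R).
\end{align*}
For large $x$, all limit points of $\ell(R)M(R)$ thus lie between the positive numbers $(M_-(x)-C)/h(x)$ and $M_+(x)/(h(x)-C)$. Their ratio tends to 1 as $x\to\infty$, so the limit exists.

Now let $\delta\le-1$. Fix a smooth $\chi\ge0$ supported in $[1,2]$ with integral 1. Let $g(0)=0$ and $g'(x)=R^{-1}\chi(x/R)-(2R)^{-1}\chi(x/2R)$. Then $H$ is constant above $4R$, so its drift has $\pi$-integral 0. Estimate the drift by \eqref{fine} on $[R/2,8R]$ and by \eqref{moments} elsewhere. With
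\[
 J(R)=\frac1R\sum_x\pi(x)m_2(x)\Lambda(x)\chi(x/R),
\]
we get $J(2R)-J(R)=O(R^{-c}V(R)\Lambda(R)/R)$. By \eqref{mu}, $J(R)\sim\sigma^2DV(R)\Lambda(R)/R$. Hence $J(2^j)$ has a positive finite limit. Since $J$ is slowly varying, so does $J(R)$. This proves Theorem \ref{explicit}.

Last, we prove Proposition \ref{sharp}. Let $X^{(0)}$ be the walk with steps $\pm1$, reflecting at 0, with $p_1(x,x+1)=\frac12-\frac14r(x)$. Here $r$ is smooth, $|r|\le1$, and for large $x$,
\[
 r(x)=\frac\delta x+\operatorname{sgn}(\delta)\,\frac{\nu+3}{x\log x}.
\]
We choose odd integers $y_k$ inductively, starting from $y_0=1$, and put $a_k=y_k^{-1-|\delta|}/\log y_k$ for $k\ge1$. The chain $X^{(k)}$ moves like $X^{(k-1)}$, except that with probability $a_k$ it jumps
\begin{itemize}
\item from 0 to $y_k$, if $\delta\ge1$;
\item from each odd $x\in(y_{k-1},y_k]$ to 0, if $\delta\le-1$.
\end{itemize}
Theorem \ref{explicit} applies to $X^{(k-1)}$ and gives $f_n^{(k-1)}(0)=O(n^{-1-\nu}(\log n)^{-\nu-3})$. This bounds the contribution to $f_n^{(k)}(0)$ of excursions that use no new jump. Now let $y_k\to\infty$, and consider $n\in\{n_k,2n_k\}$ for an even $n_k$ chosen as follows.

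If $\delta\ge1$, take $n_k\sim ty_k^2$. By Theorems \ref{main} and \ref{hit}, $f_n^{(k)}(0)\sim a_kf_n^{(0)}(y_k)$, and $f^{(k)}_{2n_k}(0)/f^{(k)}_{n_k}(0)\to2^{-1-\nu}e^{1/4t}$. Choose $t$ so that this limit is 1.

If $\delta\le-1$, take $n_k\sim y_k^2/\log y_k$. The new jumps contribute
\[
 a_kP_0^{(k)}(\tau_0\ge n,\ y_{k-1}<X_{n-1}\le y_k).
\]
We have $na_k\to0$ and $n=o(y_k^2)$, and $X^{(k-1)}$ is transient because $M(\infty)<\infty$. So the last probability tends to $P_0^{(k-1)}(\tau_0=\infty)>0$. The other excursions contribute $o(a_k)$, and the ratio again tends to 1.

In either case, choose $y_k\ge e^{k^2}$ so large that $f^{(k)}_{2n_j}(0)>\frac23f^{(k)}_{n_j}(0)$ for all $j\le k$. For $j<k$ this is possible because these finitely many strict inequalities survive a small enough perturbation. The limiting chain satisfies \eqref{lamperti} and \eqref{irred}, and it has period $d=2$. The factors $1/\log y_k$ make $|\xi|^{1+|\delta|}$ uniformly integrable. For this chain $f_{2n_j}(0)\ge\frac23f_{n_j}(0)$ for all $j$. A summable regularly varying sequence has index at most $-1$, which would force these ratios to have a limit at most $1/2$. So $\bar f_n(0)$ is not regularly varying.

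\end{document}
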